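\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\inn}{in}
\newcommand{\G}{\mathcal{G}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title[Plabic and tree degenerations of $\Gr(2,n)$]{Plabic and tree degenerations of $\Gr(2,n)$ via a greedy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bossinger, Fang, Fourier, Hering and Lanini that the plabic graph and the dual tree of a triangulated $n$-gon define the same toric degeneration of $\Gr(2,n)$. A greedy rule produces the minimal flows, and it shows that the two weight vectors are proportional modulo the lineality space.
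\end{abstract}

\maketitle

\section{Introduction}
A triangulation $\Delta$ of the $n$-gon gives two ways to degenerate the Grassmannian $\Gr(2,n)$. Distances in the dual tree $T_\Delta$ define a weight vector $-\w_{T_\Delta}$ on the Pl\"ucker coordinates, and Speyer and Sturmfels \cite{SS} show that the resulting initial ideal of the Pl\"ucker ideal $I_{2,n}$ is toric. Kodama and Williams \cite{KW} attach to $\Delta$ a plabic graph $\G_\Delta$, and Bossinger, Fang, Fourier, Hering and Lanini \cite{BFFHL} use its flows to define a second weight vector $\w_{\G_\Delta}$. The purpose of this note is to simplify the proof of their main result.

\begin{thm}[{\cite[Theorem 4.6]{BFFHL}}]
For every triangulation $\Delta$ of the $n$-gon, the tree $T_\Delta$ and the plabic graph $\G_\Delta$ define the same initial ideal of $I_{2,n}$.
\end{thm}

In \cite{BFFHL}, the vector $\w_{\G_\Delta}$ is computed by an induction on $n$ with thirteen cases. A second case analysis finds the initial forms of the Pl\"ucker relations, and the structure theory of the tropical Grassmannian shows that these forms generate the initial ideal. Minimal flows have since been studied in much greater generality. Rietsch and Williams \cite[Theorem 15.1]{RW} compute their weights for all $\Gr(k,n)$ using cluster mutation, and the theorem can also be extracted from that formula. Jensen, King and Su \cite{JKS} recover the formula by categorification, and Anderson and Musiker \cite{AM} construct extremal matchings of reduced plabic graphs from height functions.

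Our proof uses none of these results and works directly from the definitions. We look at one diagonal $(a,b)$ at a time. Two disjoint paths that end behind it cannot both pass through $b$, so one of them passes through $a$. This bounds the degree of a flow from below, and a greedy pair of paths attains the bound. It follows that $\w_{\G_\Delta}$ and $-\frac12\w_{T_\Delta}$ differ by a vector of the form $(c_i+c_j)_{ij}$, and such a vector has no effect on initial ideals. There is no induction on $n$, no mutation, and no need to find generators of either ideal. The computations for $\Gr(3,6)$ in \cite{BFFHL} are independent of the theorem and are not discussed here.

Several ingredients are well known. The vectors $(c_i+c_j)_{ij}$ form the lineality space of \cite{SS}. The orientation we use is an instance of the acyclic perfect orientations of \cite{PSW}. It follows the rule by which Conway and Coxeter \cite{CC} label a triangulated polygon, and the underlying bipartite graph also occurs in the Carroll--Price model for friezes, see \cite{Pr}. Comparing adjacent faces, as in Lemma~\ref{lem:degree}, is the usual way to compute a height function.

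\section{The Grassmannian and its initial ideals}
Let $n\geq4$. The Pl\"ucker ideal $I_{2,n}\subset\mathbb{C}[P_{ij}\mid 1\leq i<j\leq n]$ is generated by the quadrics
\[
P_{ij}P_{kl}-P_{ik}P_{jl}+P_{il}P_{jk},\qquad i<j<k<l.
\]
A weight vector $\w=(w_{ij})$ gives the variable $P_{ij}$ the weight $w_{ij}\in\mathbb{R}$. We write $\inn_\w(f)$ for the sum of the terms of least weight in a polynomial $f$, and $\inn_\w(I_{2,n})$ for the ideal generated by all $\inn_\w(f)$ with $f\in I_{2,n}$.

\begin{lemma}\label{lem:lineality}
Suppose that $w_{ij}=\lambda w'_{ij}+c_i+c_j$ for all $i<j$, where $\lambda>0$ and $c_1,\dots,c_n\in\mathbb{R}$. Then $\inn_\w(I_{2,n})=\inn_{\w'}(I_{2,n})$.
\end{lemma}

\begin{proof}
The ideal $I_{2,n}$ is homogeneous for the $\mathbb{Z}^n$-grading in which $P_{ij}$ has degree $\mathbf{e}_i+\mathbf{e}_j$. The initial form of a polynomial is the sum of the initial forms of some of its homogeneous components. Hence both initial ideals are generated by initial forms of homogeneous $f\in I_{2,n}$. If $f$ has degree $(m_1,\dots,m_n)$, the $\w$-weight of each of its terms is $\lambda$ times the $\w'$-weight plus the constant $\sum c_im_i$. So $\inn_\w(f)=\inn_{\w'}(f)$.
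\end{proof}

\section{Plabic graphs}
We recall the notions that we need from \cite{Pos} and \cite[Section 3]{BFFHL}. A \emph{plabic graph} $\G$ is a graph embedded in a disk, with $n$ vertices of degree one on the boundary, numbered counterclockwise, and with its other vertices colored black or white. A face is \emph{internal} if it does not touch the boundary of the disk. An orientation is \emph{perfect} if each white vertex has exactly one incoming edge and each black vertex has exactly one outgoing edge. Its \emph{source set} $I$ consists of the boundary vertices that are sources.

\begin{definition}
Fix a perfect orientation of $\G$, and let $J$ be a set of $|I|$ boundary vertices. A \emph{$J$-flow} is a family of vertex-disjoint, self-avoiding directed paths with sources $I\setminus J$ and sinks $J\setminus I$. The \emph{degree} of a path is the number of internal faces on its left, and the degree of a flow is the total degree of its paths. The \emph{plabic degree} $\deg_\G(P_J)$ is the least degree of a $J$-flow.
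\end{definition}

As in \cite[Section 4]{BFFHL}, the source set will always be $\{1,2\}$.

\section{Degree formulas and the main theorem}
\subsection{Triangulations}
Label the vertices of a convex $n$-gon counterclockwise. From now on \emph{we write $n+1$ for the label $1$}, also for leaves, boundary vertices and Pl\"ucker indices. Thus the labels are $2,3,\dots,n+1$, the sources are the two extreme labels, and $P_{i,n+1}$ is another name for $P_{1i}$.

Fix a triangulation $\Delta$ with set of diagonals $\Delta_d$. Sides and diagonals are always written $(a,b)$ with $a<b$. For labels $v$ and $i<j$ put
\begin{align*}
r_v&=\#\{(a,b)\in\Delta_d\mid 2<v\leq a\},\\
s_v&=\#\{(a,b)\in\Delta_d\mid a<v\leq b\},\\
h_{ij}&=\#\{(a,b)\in\Delta_d\mid a<i<j\leq b\}.
\end{align*}

\subsection{Tree degree}
The dual tree $T_\Delta$ has a trivalent vertex in each triangle, an internal edge across each diagonal, and a leaf across each side. Each leaf carries the label of the vertex at which its side ends in the counterclockwise direction. The \emph{tree degree} $\deg_{T_\Delta}(P_{ij})$ counts the internal edges that separate the leaves $i$ and $j$. The edge across $(a,b)$ separates the leaves $a+1,\dots,b$ from the others, so
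\begin{equation}\label{eq:tree}
\deg_{T_\Delta}(P_{ij})=s_i+s_j-2h_{ij}.
\end{equation}

\subsection{Plabic degree}
To obtain $\G_\Delta$, color the vertices of the polygon white and join each of them by an outward ray to the boundary of a surrounding disk. Then place a black vertex in each triangle and join it to the three corners; see Figure~\ref{fig}. The sides and diagonals are not edges of $\G_\Delta$. Each face contains exactly one of them, and the internal faces are those containing a diagonal.

In \cite{KW,BFFHL}, a polygon vertex lying on no diagonal is merged with the adjacent black vertex. Keeping it as a white vertex of degree two only subdivides a ray, which does not affect faces, perfect orientations or flows.

\begin{proposition}\label{prop:plabic}
The graph $\G_\Delta$ has a unique perfect orientation with source set $\{2,n+1\}$, and for $2\leq i<j\leq n+1$,
\[
\deg_{\G_\Delta}(P_{ij})=r_i+r_j+h_{ij}.
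\]
\end{proposition}

The formula is a uniform way of writing \cite[Theorem 4.4]{BFFHL}. We prove it from scratch in Section~\ref{sec:proofs}.

\subsection{Main theorem}
Let $\w_{T_\Delta}$ and $\w_{\G_\Delta}$ be the vectors of tree degrees and of plabic degrees. The precise form of the theorem in the introduction is as follows.

\begin{theorem}\label{thm:main}
For every triangulation $\Delta$ of the $n$-gon, $\inn_{\w_{\G_\Delta}}(I_{2,n})=\inn_{-\w_{T_\Delta}}(I_{2,n})$.
\end{theorem}

\begin{proof}
Put $c_v=r_v+\frac12s_v$. By \eqref{eq:tree} and Proposition~\ref{prop:plabic},
\[
\deg_{\G_\Delta}(P_{ij})=-\tfrac12\deg_{T_\Delta}(P_{ij})+c_i+c_j .
\]
Now apply Lemma~\ref{lem:lineality}.
\end{proof}

\begin{remark}
Give each diagonal a positive weight, and use it both as the weight of the corresponding face and as the length of the dual edge. All our counts are made one diagonal at a time, so they remain valid with weights. Hence, modulo the lineality space, the weighted plabic degrees fill the relative interior of the cone of $\trop(\Gr(2,n))$ indexed by $T_\Delta$.
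\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{The perfect orientation}
Let $3\leq v\leq n$. Turning around $v$ from the side $(v,v+1)$ to the side $(v-1,v)$, we meet first the neighbors of $v$ in $\Delta$ that are larger than $v$, and then the smaller ones. So $v$ is the middle vertex of exactly one triangle, which we write as
\[
v^-<v<v^+.
\]
In this triangle, direct the edges from $v^-$ and $v^+$ to the black vertex, and from the black vertex to $v$. Direct the rays at $2$ and $n+1$ inwards and all other rays outwards. Since $2$ and $n+1$ are never middle vertices, this is a perfect orientation with source set $\{2,n+1\}$.

We suppress the black vertices and speak of the \emph{steps} $v^-\to v$ and $v^+\to v$. We say that $v$ is \emph{behind} $(a,b)$ if $a<v<b$.

\begin{lemma}\label{lem:trap}
Let $(a,b)$ be a side or a diagonal of $\Delta$, and let $u\to v$ be a step. If $u$ or $v$ is behind $(a,b)$, then $a\leq v^-<v<v^+\leq b$. In particular, a sequence of steps can get behind $(a,b)$ only from $a$ or from $b$, and it then stays behind $(a,b)$.
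\end{lemma}

\begin{proof}
The triangle $v^-<v<v^+$ has a corner behind $(a,b)$, and its sides do not cross $(a,b)$.
\end{proof}

After a step $v^\pm\to v$ we stay behind $(v^-,v^+)$ and cannot return to $v^\pm$, so the orientation is acyclic. Uniqueness follows by a standard argument. Any perfect orientation with the same source set has the same in-degree as ours at every vertex. Among the edges on which the two differ, each vertex therefore has as many incoming as outgoing ones. A nonempty set of edges with this property would contain a directed cycle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[gray] (0,0) circle (3.8);
\foreach \x in {2,...,9}{
  \node[circle,draw,fill=white,inner sep=1.2pt] (p\x) at ({22.5+45*\x}:3) {\scriptsize\x};
  \coordinate (q\x) at ({22.5+45*\x}:3.8);}
\draw[dotted] (p2)--(p9);
\foreach \x/\y/\z in {2/3/9,3/4/5,3/5/6,3/6/9,6/7/9,7/8/9}{
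  \draw[dotted] (p\x)--(p\y) (p\y)--(p\z);
  \node[circle,fill,inner sep=1.6pt] (t\y) at (barycentric cs:p\x=1,p\y=1,p\z=1) {};
  \draw[->] (p\x)--(t\y); \draw[->] (p\z)--(t\y); \draw[->] (t\y)--(p\y);
  \draw[->] (p\y)--(q\y);}
\foreach \x/\y in {q2/p2,p2/t3,t3/p3,p3/t5,t5/p5,p5/t4,t4/p4,p4/q4,q9/p9,p9/t6,t6/p6,p6/q6}{
  \draw[->,red,very thick] (\x)--(\y);}
\end{tikzpicture}
\caption{A triangulated octagon (dotted), the oriented graph $\G_\Delta$, and the greedy $\{4,6\}$-flow (thick).}
\label{fig}
\end{figure}

\subsection{The degree of a path}
A \emph{route} is a sequence of steps starting at $2$ or at $n+1$. We allow the two trivial routes, which consist of a single vertex, and give them degree $0$. A nontrivial route, extended by the rays at its ends, is a directed path from a source to a sink. No step ends at $2$ or $n+1$, and two paths that share a black vertex also share the next white one. Hence an $\{i,j\}$-flow is the same as a pair of vertex-disjoint routes ending at $i$ and $j$.

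A route \emph{pays} for a diagonal $(a,b)$ if it contains a step $a\to v$ with $v$ behind $(a,b)$. Let $p(\gamma)$ be the number of diagonals for which the route $\gamma$ pays.

\begin{lemma}\label{lem:degree}
A route $\gamma$ ending at $j$ has degree $r_j+p(\gamma)$.
\end{lemma}

\begin{proof}
As $r_2=r_{n+1}=0$, we may assume that $\gamma$ is nontrivial, so $3\leq j\leq n$. Let $(a,b)\in\Delta_d$. The boundary arc on the left of $\gamma$ runs counterclockwise from $j$ to the source. So the face of the side $(a,a+1)$ is on the left if and only if $j\leq a$.

Move from this face to the face of $(a,b)$ along a small arc around $a$ inside the polygon. The edges crossed are exactly the first edges of the steps $a\to v$ with $a<v<b$, and $\gamma$ uses at most one of them. If $\gamma$ does not pay for $(a,b)$, we do not cross $\gamma$, so the face of $(a,b)$ is on the left if and only if $j\leq a$. If $\gamma$ pays, then $j>a$ by Lemma~\ref{lem:trap}. We then start on the right and cross $\gamma$ once, so the face of $(a,b)$ is on the left. Summing over $\Delta_d$ gives the claim.
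\end{proof}

\subsection{Proof of Proposition~\ref{prop:plabic}}
Fix $i<j$. By Lemma~\ref{lem:degree}, it remains to show that the minimum of $p(\gamma_i)+p(\gamma_j)$, over disjoint routes $\gamma_i$ and $\gamma_j$ ending at $i$ and $j$, equals $h_{ij}$.

\smallskip
\emph{Lower bound.} Let $(a,b)$ be a diagonal with $a<i<j\leq b$. One of the two routes avoids $b$. This route ends behind $(a,b)$ but does not start there, so by Lemma~\ref{lem:trap} it pays for $(a,b)$. Thus $p(\gamma_i)+p(\gamma_j)\geq h_{ij}$.

\smallskip
\emph{Upper bound.} We build the routes backwards from $j$ and from $i$, stopping at a source.
\begin{itemize}
\item On $\gamma_j$, the predecessor of $v$ is $v^+$.
\item On $\gamma_i$, the predecessor of $v$ is $v^+$ if $v^+<j$, and $v^-$ otherwise.
\end{itemize}
Both constructions stop, by acyclicity. The vertices of $\gamma_j$ are $\geq j$ and those of $\gamma_i$ are $<j$, so the routes are disjoint. Every step of $\gamma_j$ decreases the label, so $p(\gamma_j)=0$. Suppose that $\gamma_i$ pays for $(a,b)$ with the step $a\to v$. Then $a=v^-$, so $j\leq v^+$ by our rule. Lemma~\ref{lem:trap} gives $v^+\leq b$ and $a<i$. Hence $a<i<j\leq b$, and so $p(\gamma_i)\leq h_{ij}$. \qed

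\begin{example}
In Figure~\ref{fig} we have $\Delta_d=\{(3,5),(3,6),(3,9),(6,9),(7,9)\}$. For $i=4$ and $j=6$, the rule gives the routes $2\to3\to5\to4$ and $9\to6$. The first pays for $(3,6)$ and $(3,9)$, the two diagonals counted by $h_{46}$. Since $r_4=r_6=2$, we get $\deg_{\G_\Delta}(P_{46})=6$.
\end{example}

\end{document}
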